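\documentclass[10pt, reqno, oneside]{amsart}
\usepackage{amssymb, enumerate}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\sqed}{\hfill$\square$}

\begin{document}

\title[The size of the wild cluster bootstrap]{The exact size of the wild cluster bootstrap\\ without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I find the exact size of the unstudentized wild cluster bootstrap test when there are $q_1$ treated and $q_0$ control clusters with arbitrary sizes and variances. The formula holds at every nominal level. It shows that multiplying the bootstrap $p$-value by $2^{\max\{q_1,q_0\}}$ gives a valid test and that no smaller factor does. For the studentized test, every version that is able to reject has size at least one half, so no adjustment makes it valid at a conventional level. At the nominal 5\% level, both tests have size one once either group has five clusters. I also bound the size of the unstudentized test in general linear regressions by a quantity that depends only on the regressors and requires no homogeneity across clusters.
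\end{abstract}

\maketitle

\section{Introduction}
Economists who have few clusters are routinely advised to use the wild cluster bootstrap of \citet{cgm2008}; see \citet{mnw2023} for a survey. The method imposes the null hypothesis, changes the signs of the residuals cluster by cluster, and recomputes the test statistic. \citet{dmn2019} justify it when the number of clusters grows and no cluster dominates. \citet{css2021} justify it with a fixed number of large clusters, provided the regressors satisfy a homogeneity condition. That condition fails when treatment is assigned to entire clusters, as it is in cluster-randomized trials and in difference-in-differences designs. To my knowledge, two basic questions about this case have remained open. What is the size of the test with a given number of clusters? And can size be controlled by lowering the nominal level? In this paper, I answer both questions for the unstudentized test. For the studentized test, I answer the second question in the negative and find the size at all but very small nominal levels.

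The main observation is that the bootstrap distribution can be bounded by an exact randomization distribution on fewer variables. Estimating the nuisance parameters shifts the score of each cluster. If some weighted average of these shifts over a set of clusters vanishes, then the smallest score in the set is at most the same weighted average of the unshifted scores. Selecting one cluster from each of several disjoint sets in this way gives a lower bound on the bootstrap $p$-value. I show that the resulting bound on size is attained at every level when treatment is assigned by cluster. In a general regression, the same argument gives a bound that reduces to the nominal level under the condition of \citet{css2021} and continues to hold without it.

The size bound extends a result of \citet[Theorem 2.1]{hagemann2019}. He pairs treated and control clusters to bound the probability that every treated statistic exceeds every control statistic, and uses this to adjust the level of a permutation test. I use his pairing device, and at the smallest attainable level my bound for cluster-level treatment reduces to his. All other levels require the selection argument above, together with the theorem of \citet{hartigan1969} on subsample sums. The closest work on lower bounds is \citet{pp2023}. For a given design, they find a threshold above which bootstrap tests have size one under unrestricted heteroskedasticity. The size-one statements below use their device of letting one observation carry almost all of the sampling error. The results at smaller levels, which decide whether an adjustment exists, need several clusters on different scales.

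Other evidence on the wild bootstrap with unequal clusters comes from \citet{mw2017, mw2018}, who study unequal cluster sizes and designs with few treated clusters. \citet{zinovev2026} shows that changing the signs of residuals can double the level in a one-sample problem. Tests that are valid for the designs considered here are given by \citet{im2016}, \citet{crs2017}, and \citet{hagemann2019}.

Throughout, $a\wedge b$ and $a\vee b$ are the minimum and maximum of $a$ and $b$, $\lfloor a\rfloor$ is the integer part of $a$, and $1\{\cdot\}$ is an indicator. I call a random variable \emph{symmetric} if it has no atoms and has the same distribution as its negative. The appendix contains the proofs.

\section{The wild bootstrap with heterogeneous symmetric variables}\label{s:symmetric}
This section treats the wild bootstrap for a comparison of two weighted means. The problem is the exact form of the test when a treatment dummy is the only regressor besides a constant.

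Let $q=q_1+q_0$ with $q_1,q_0\geq 1$. Suppose $X=(X_1,\dots,X_q)$ has entries
\[
X_k=\mu+\delta 1\{k\leq q_1\}+\varepsilon_k,
\]
where $\varepsilon_1,\dots,\varepsilon_q$ are independent and symmetric but otherwise unrestricted. The variable $X_k$ is the mean outcome in cluster $k$, and the first $q_1$ clusters are treated. Cluster $k$ holds a share $\xi_k>0$ of the sample, with $\sum_k\xi_k=1$. Write $\lambda=\sum_{k\leq q_1}\xi_k$ and
\[
w_k=\frac{\xi_k}{\lambda}\quad\text{for }k\leq q_1,\qquad w_k=-\frac{\xi_k}{1-\lambda}\quad\text{for }k>q_1.
\]
The least squares estimate of $\delta$ is $T(X)=\sum_k w_kX_k$. Under $H_0\colon\delta=0$, the least squares estimate of $\mu$ is $\hat\mu=\sum_k\xi_kX_k$.

For $g\in\{-1,1\}^q$, the bootstrap sample $X^g$ has entries $X^g_k=\hat\mu+g_k(X_k-\hat\mu)$. Because $\sum_kw_k=0$,
\begin{equation}\label{eq:scores}
T(X^g)=\sum_{k=1}^q g_ks_k,\qquad\text{where } s_k=w_k(X_k-\hat\mu).
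\end{equation}
I refer to $s_1,\dots,s_q$ as the scores. The two-sided bootstrap $p$-value is
\begin{equation}\label{eq:pval}
\hat p=\frac{1}{2^q}\sum_{g\in\{-1,1\}^q}1\Biggl\{\biggl|\sum_{k=1}^q g_ks_k\biggr|\geq\biggl|\sum_{k=1}^q s_k\biggr|\Biggr\},
\end{equation}
and the test with nominal level $\alpha$ rejects if $\hat p\leq\alpha$. The $p$-value is a positive multiple of $2^{1-q}$.

If $\hat\mu$ were replaced by $\mu$, this would be an exact randomization test. The next theorem gives the full effect of estimating $\mu$. Define
\begin{equation}\label{eq:psi}
\Psi(\alpha)=1\wedge\frac{\lfloor \alpha 2^{q-1}\rfloor}{2^{(q_1\wedge q_0)-1}}.
\end{equation}

\begin{theorem}[Exact size]\label{t:size}
Let $\delta=0$ and $\alpha\in(0,1)$.
\begin{enumerate}[\upshape(i)]
\item For all shares $\xi$ and all independent symmetric errors, $P(\hat p\leq\alpha)\leq\Psi(\alpha)$.
\item Suppose $\varepsilon_k=\sigma_kZ_k$, where $Z_1,\dots,Z_q$ are iid copies of any given symmetric variable, such as a standard normal. Then
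\[
\sup_{\xi,\ \sigma_1,\dots,\sigma_q>0}P(\hat p\leq\alpha)=\Psi(\alpha).
\]
\item If $\alpha=2^{1-q}$, then for every fixed $\xi$ the supremum of $P(\hat p\leq\alpha)$ over all independent symmetric errors is $\Psi(\alpha)$.
\end{enumerate}
\end{theorem}

When $\alpha$ is a multiple of $2^{1-q}$, the size is $1\wedge(2^{q_1\vee q_0}\alpha)$. It equals one if and only if $\alpha\geq 2^{-(q_1\vee q_0)}$. Adding a cluster to the larger group therefore doubles the worst-case distortion.

The reason is as follows. Suppose one treated cluster is large and the control means are precisely estimated. The error of the large cluster moves $\hat\mu$ away from $\mu$, so all control residuals receive the same sign. The bootstrap counts these as $q_0$ independent signs, although they come from a single draw. Part (i) of the theorem says that nothing worse can happen, which yields a valid test.

\begin{corollary}[Adjusted wild bootstrap]\label{c:adjust}
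Let $\alpha\in(0,1)$. The test that rejects if $2^{q_1\vee q_0}\hat p\leq\alpha$ has level $\alpha$ for all shares and all independent symmetric errors. Any cutoff for $\hat p$ that admits a further multiple of $2^{1-q}$ gives size above $\alpha$. If $\alpha\geq 2^{1-(q_1\wedge q_0)}$, the power of the adjusted test tends to one as $|\delta|\to\infty$. Otherwise it never rejects.
\end{corollary}

By Theorem~\ref{t:size}(iii), no smaller multiple of $\hat p$ is a valid $p$-value at all levels, even if the clusters have equal sizes.

In applications the statistic is usually studentized. For $x\in\mathbb{R}^q$, let $\bar x_{(k)}$ be the $\xi$-weighted mean of $x$ over the group, treated or control, that contains $k$. Up to a constant that does not affect the test, the conventional cluster-robust variance estimate is
\[
V(x)=\sum_{k=1}^q w_k^2(x_k-\bar x_{(k)})^2.
\]
The bootstrap $p$-value for the $t$ statistic $T/\sqrt{V}$ is
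\begin{equation}\label{eq:pvalt}
\hat p_t=\frac{1}{2^q}\sum_{g\in\{-1,1\}^q}1\bigl\{T(X^g)^2V(X)\geq T(X)^2V(X^g)\bigr\}.
\end{equation}
It is again at least $2^{1-q}$. One might expect studentization to reduce the distortion. Instead, it rules out any useful analogue of Corollary~\ref{c:adjust}.

\begin{theorem}[Size of the studentized test]\label{t:student}
Let $q_1,q_0\geq 2$, $\delta=0$, and $\varepsilon_k=\sigma_kZ_k$ as in Theorem~\ref{t:size}\textup{(ii)}. Then
\[
\sup_{\xi,\sigma}P(\hat p_t\leq 2^{1-q})\geq\frac12\qquad\text{and}\qquad\sup_{\xi,\sigma}P\bigl(\hat p_t\leq 2^{-(q_1\vee q_0)}\bigr)=1.
\]
\end{theorem}

Hence, for any number of clusters, a studentized test whose cutoff depends only on $q_1$ and $q_0$ either never rejects or has size at least one half. I do not determine where the size lies in $[1/2,1]$ when $2^{1-q}\leq\alpha<2^{-(q_1\vee q_0)}$.

With few clusters, the signs $g_k$ are often replaced by other iid multipliers $v_1,\dots,v_q$, such as the six-point weights of \citet{webb2023}. The averages over $g$ in \eqref{eq:pval} and \eqref{eq:pvalt} then become expectations over $v$. This does not restore size control.

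\begin{proposition}[Other multipliers]\label{p:other}
Consider the setting of Theorem~\ref{t:student} with iid multipliers $v_1,\dots,v_q$, and let $m=q_1\vee q_0$. The unstudentized test has size one if $\alpha>P(|v_1+\dots+v_m|\geq m)$. The studentized test has size one if $\alpha>P(v_1=\dots=v_m)$.
\end{proposition}

For six-point weights the second threshold is $6^{1-m}$, which is below 5\% for $m\geq 3$. For multipliers without atoms it is zero.

\section{The wild bootstrap with heterogeneous clusters}\label{s:clusters}
I now extend the upper bound to linear regressions with arbitrary regressors, first in finite samples and then for large clusters. The examples connect the general bound to Section~\ref{s:symmetric}.

Suppose observation $i$ in cluster $1\leq k\leq q$ satisfies
\begin{equation}\label{eq:reg}
Y_{i,k}=\delta D_{i,k}+W_{i,k}'\gamma+U_{i,k},
\end{equation}
where the regressors have full column rank and there are $n$ observations in total. The hypothesis of interest is $H_0\colon\delta=0$. Let $\tilde D_{i,k}$ be the residual from a regression of $D$ on $W$, and let $\hat\gamma$ be the coefficient from a regression of $Y$ on $W$. The bootstrap outcomes are $W_{i,k}'\hat\gamma+g_k(Y_{i,k}-W_{i,k}'\hat\gamma)$. By the Frisch--Waugh theorem, the bootstrap estimate of $\delta$ is a fixed multiple of $\sum_kg_ks_k$, where now
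\[
s_k=\sum_i\tilde D_{i,k}(Y_{i,k}-W_{i,k}'\hat\gamma).
\]
The unstudentized $p$-value is \eqref{eq:pval} with these scores. Under the null,
\begin{equation}\label{eq:decomp}
s_k=S_k-A_k'(\hat\gamma-\gamma),\qquad S_k=\sum_i\tilde D_{i,k}U_{i,k},\qquad A_k=\sum_i\tilde D_{i,k}W_{i,k}.
\end{equation}

The vector $A_k$ describes how estimation error enters the score of cluster $k$. Call a nonempty set $B$ of clusters \emph{balanced} if zero lies in the convex hull of $\{A_k:k\in B\}$. Define $\kappa(A)$ as the largest number of pairwise disjoint balanced sets. This number depends only on the regressors. The normal equations give $\sum_kA_k=0$, so $1\leq\kappa(A)\leq q$. The upper limit is reached if and only if every $A_k$ is zero.

\begin{theorem}[Size in linear regression]\label{t:reg}
Suppose $\delta=0$ and, conditional on the regressors, $S_1,\dots,S_q$ are independent and symmetric. Then for every $\alpha\in(0,1)$,
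\[
P(\hat p\leq\alpha\mid D,W)\leq\frac{\lfloor\alpha2^{q-1}\rfloor}{2^{\kappa(A)-1}}\leq2^{q-\kappa(A)}\alpha.
\]
\end{theorem}

With large clusters, symmetry is needed only in the limit, where it follows from a central limit theorem within each cluster. The next result holds $q$ and the number of regressors fixed as $n\to\infty$.

\begin{theorem}[Size with large clusters]\label{t:asy}
Suppose $\delta=0$, $\sqrt n(\hat\gamma-\gamma)=O_P(1)$, each $A_k/n$ converges in probability to a constant vector $\bar A_k$, and
\[
n^{-1/2}(S_1,\dots,S_q)\rightsquigarrow N\bigl(0,\operatorname{diag}(\omega_1^2,\dots,\omega_q^2)\bigr)
\]
with $\omega_1,\dots,\omega_q>0$. Then for every $\alpha\in(0,1)$,
\[
\limsup_{n\to\infty}P(\hat p\leq\alpha)\leq\frac{\lfloor\alpha2^{q-1}\rfloor}{2^{\kappa(\bar A)-1}}.
\]
\end{theorem}

\begin{remarks}
(i)~The homogeneity condition of \citet{css2021} requires the regression of $D$ on $W$ to be asymptotically the same in every cluster. This implies $\bar A_k=0$ for all $k$. Then $\kappa(\bar A)=q$, and Theorem~\ref{t:asy} recovers their upper bound of $\alpha$ for the unstudentized test.

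(ii)~There is no need to compute $\kappa$ exactly. Both theorems remain true with the number of sets in any collection of disjoint balanced sets, and the proof uses nothing about $\hat\gamma$ beyond the stated assumptions.

(iii)~The next example shows that the bound cannot be improved as a function of $q$, $\kappa$, and $\alpha$ when $\kappa\leq q/2$, apart from truncation at one. I do not claim that it is attained in every individual design. \sqed
\end{remarks}

\begin{example}[Treatment assigned by cluster]\label{ex:cluster}
Let $D_{i,k}=1\{k\leq q_1\}$ and $W_{i,k}=1$. Suppose cluster $k$ has $n_k$ observations and $n_k/n\to\xi_k>0$. Then $\bar A_k=\xi_k(1\{k\leq q_1\}-\lambda)$. A set is balanced if and only if it contains a treated and a control cluster, so $\kappa(\bar A)=q_1\wedge q_0$. Theorem~\ref{t:asy} therefore bounds the limiting rejection probability by $\Psi(\alpha)$. \sqed
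\end{example}

\begin{corollary}[Sharpness with large clusters]\label{c:asy}
In Example~\ref{ex:cluster}, let $\delta=0$ and let the $U_{i,k}$ be independent $N(0,\xi_k\sigma_k^2)$. Then
\[
\sup_{\xi,\sigma}\,\liminf_{n\to\infty}P(\hat p\leq\alpha)=\sup_{\xi,\sigma}\,\limsup_{n\to\infty}P(\hat p\leq\alpha)=\Psi(\alpha).
\]
If $q_1,q_0\geq2$, both statements of Theorem~\ref{t:student} hold with $\liminf_{n\to\infty}P$ in place of $P$.
\end{corollary}

The distortions in Section~\ref{s:symmetric} thus persist with arbitrarily large clusters of independent normal observations.

\begin{example}[Difference in differences]\label{ex:did}
Let $I_{i,k}$ indicate observations made after an intervention. Take $D_{i,k}=I_{i,k}1\{k\leq q_1\}$, and let $W$ consist of $I$ and the cluster dummies. Suppose cluster $k$ has $n_{0,k}\geq1$ observations before and $n_{1,k}\geq1$ after the intervention. Let $X_k$ be the change in its mean outcome, and choose $\xi_k$ proportional to $n_{0,k}n_{1,k}/(n_{0,k}+n_{1,k})$. Then $\tilde D_{i,k}=(1\{k\leq q_1\}-\lambda)(I_{i,k}-\bar I_k)$, where $\bar I_k$ is the cluster mean of $I$. The scores are a common positive multiple of those in \eqref{eq:scores}. Theorem~\ref{t:size} and Corollary~\ref{c:adjust} apply without change. \sqed
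\end{example}

\begin{example}[Stratified designs]
Suppose treatment is assigned by cluster and $W$ consists of dummies for strata. Stratum $h$ contains $q_{1,h}\geq1$ treated and $q_{0,h}\geq1$ control clusters. Each $A_k$ then has a single nonzero entry, in the position of its stratum. That entry is positive for treated clusters and negative for control clusters. A set is balanced if and only if it contains a treated and a control cluster from the same stratum. Hence $\kappa(A)=\sum_h(q_{1,h}\wedge q_{0,h})$. \sqed
\end{example}

\section{Numerical results}
This section evaluates the formulas for small numbers of clusters. All numbers are exact calculations; no simulation is involved.

\begin{example}[Equal numbers of treated and control clusters]
Table~\ref{tb:size} reports the size \eqref{eq:psi} and the largest attainable cutoff for $\hat p$ that is valid by Corollary~\ref{c:adjust}. With four clusters per group, the nominal 5\% test has size 75\%. A valid 5\% test first exists with six clusters per group, and it rejects only if $\hat p$ takes its smallest possible value. \sqed
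\end{example}

\begin{table}[ht]
\caption{Size of the unstudentized test and valid cutoffs for $\hat p$ when $q_1=q_0$.}\label{tb:size}
\centering
\begin{tabular}{ccccccc}
\hline
&\multicolumn{3}{c}{size at nominal level}&&\multicolumn{2}{c}{cutoff for true level}\\ \cline{2-4}\cline{6-7}
$q_1=q_0$&.01&.05&.10&&.05&.10\\ \hline
3&0&.25&.75&&none&none\\
4&.125&.75&1&&none&none\\
5&.3125&1&1&&none&$1/512$\\
6&.625&1&1&&$1/2048$&$3/2048$\\
7&1&1&1&&$3/8192$&$6/8192$\\
8&1&1&1&&$6/32768$&$12/32768$\\ \hline
\end{tabular}
\end{table}

\begin{example}[One large cluster]
The proof of Theorem~\ref{t:size}(ii) sends some shares to zero, but a bounded imbalance can already give size one. Take six treated and six control clusters. Let cluster 1 be fourteen times as large as each of the others, and set $\mu=0$. As $\sigma_1\to\infty$, the direction of $X$ approaches $\pm(1,0,\dots,0)$.

At $X=(1,0,\dots,0)$ we have $\hat\mu=14/25$. The five small treated clusters have score $-\hat\mu/19$, and the controls have score $\hat\mu/6$. By Lemma~\ref{l:count} in the appendix, $2^{11}\hat p$ is the number of sets of clusters whose scores have a nonpositive sum. No such set contains cluster 1, because the six treated scores have a positive sum. A set of $j$ small treated clusters and $i$ controls qualifies if $j/19\geq i/6$. There are $32$ such sets with $i=0$, there are $36$ with $i=1$, and there are none with $i\geq2$. Hence $\hat p=68/2048\approx.033$. No nonempty set has sum zero, so $\hat p$ is constant near this point. The nominal 5\% test therefore rejects a true null with probability tending to one. \sqed
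\end{example}

\appendix
\section{Proofs}
For $x\in\mathbb{R}^m$, let $K(x)$ be the number of sets $J\subseteq\{1,\dots,m\}$ with $\sum_{j\in J}x_j\leq0$. The empty set is included, and $K=1$ if $m=0$. Write $r=\lfloor\alpha2^{q-1}\rfloor$ and $s=(s_1,\dots,s_q)$.

\begin{lemma}\label{l:count}
If $\sum_ks_k>0$, then $\hat p=2^{1-q}K(s)$. If $\sum_ks_k<0$, then $\hat p=2^{1-q}K(-s)$. In particular, for $\alpha<1$ the event $\hat p\leq\alpha$ implies $K(s)\wedge K(-s)\leq r$.
\end{lemma}

\begin{proof}
Suppose $t=\sum_ks_k>0$, and let $J=\{k:g_k=-1\}$. Then $\sum_kg_ks_k=t-2\sum_{k\in J}s_k$, which is at least $t$ for exactly $K(s)$ choices of $g$. The vectors $g$ with $\sum_kg_ks_k\leq-t$ are the negatives of these, and the two collections are disjoint. This proves the first claim. The second follows by replacing $s$ with $-s$. If $t=0$, then $\hat p=1>\alpha$.
\end{proof}

The next lemma is due to \citet{hartigan1969}. I include its short proof.

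\begin{lemma}\label{l:uniform}
If $R=(R_1,\dots,R_m)$ has independent symmetric entries, then $K(R)$ is uniformly distributed on $\{1,\dots,2^m\}$.
\end{lemma}

\begin{proof}
As in the preceding proof, $K(R)$ is the number of $g\in\{-1,1\}^m$ with $\sum_jg_jR_j\geq\sum_jR_j$. The $2^m$ sums $\sum_jg_jR_j$ are almost surely distinct because the $R_j$ are independent and have no atoms. For $h\in\{-1,1\}^m$, the number $K(h_1R_1,\dots,h_mR_m)$ is the rank of $\sum_jh_jR_j$ among these sums, counted from the top. It takes each value in $\{1,\dots,2^m\}$ exactly once as $h$ varies, and its distribution is the same for every $h$.
\end{proof}

The following deterministic lemma is the selection argument.

\begin{lemma}\label{l:select}
Let $B_1,\dots,B_m$ be disjoint nonempty subsets of $\{1,\dots,q\}$. Let $c_k\geq0$ satisfy $\sum_{k\in B_j}c_k=1$ for each $j$, and define $R_j=\sum_{k\in B_j}c_ks_k$. Then $K(s)\geq K(R)$ and $K(-s)\geq K(-R)$.
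\end{lemma}

\begin{proof}
For each $j$, choose $k(j)\in B_j$ to minimize $s_k$ over $B_j$. Then $s_{k(j)}\leq R_j$. If $\sum_{j\in J}R_j\leq0$, the scores in the set $\{k(j):j\in J\}$ therefore have a nonpositive sum. Different $J$ give different sets because the $B_j$ are disjoint. Hence $K(s)\geq K(R)$. Apply the same argument to $-s$ for the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Condition on the regressors and write $\kappa=\kappa(A)$. Choose disjoint balanced sets $B_1,\dots,B_\kappa$. By definition, there are weights $c_k\geq0$ with $\sum_{k\in B_j}c_k=1$ and $\sum_{k\in B_j}c_kA_k=0$ for every $j$. By \eqref{eq:decomp},
\[
R_j=\sum_{k\in B_j}c_ks_k=\sum_{k\in B_j}c_kS_k.
\]
These variables do not involve $\hat\gamma$. They are symmetric, and they are independent because the $B_j$ are disjoint. Lemmas~\ref{l:count} and \ref{l:select} give
\begin{equation}\label{eq:union}
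P(\hat p\leq\alpha)\leq P\bigl(K(R)\leq r\bigr)+P\bigl(K(-R)\leq r\bigr).
\end{equation}
By Lemma~\ref{l:uniform}, each term on the right is at most $r/2^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asy}]
Choose the sets $B_j$ and weights $c_k$ as in the preceding proof, but for $\bar A$ in place of $A$. Let $R_j=n^{-1/2}\sum_{k\in B_j}c_ks_k$. Inequality \eqref{eq:union} still holds because $K$ is invariant to positive rescaling. By \eqref{eq:decomp},
\[
R_j=\sum_{k\in B_j}c_k\frac{S_k}{\sqrt n}-\Biggl(\sum_{k\in B_j}c_k\frac{A_k}{n}\Biggr)'\sqrt n(\hat\gamma-\gamma)=\sum_{k\in B_j}c_k\frac{S_k}{\sqrt n}+o_P(1).
\]
Thus $R$ converges in distribution to a vector of independent, centered, nondegenerate normal variables. The function $K$ is continuous at every point where no nonempty subset of entries sums to zero, and the limit has this property almost surely. By the continuous mapping theorem and Lemma~\ref{l:uniform}, each term on the right of \eqref{eq:union} converges to $1\wedge(r/2^{\kappa(\bar A)})$.
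\end{proof}

In the remaining proofs I take $\mu=0$. This is without loss of generality because $\hat p$ and $\hat p_t$ are location invariant. Both are also unchanged if the labels of the two groups are exchanged, so I assume $q_1\leq q_0$.

\begin{proof}[Proof of Theorem~\ref{t:size}]
(i) For $1\leq j\leq q_1$, let $j'=q_1+j$ and $B_j=\{j,j'\}$. Put $c_j=|w_{j'}|/(w_j+|w_{j'}|)$ and $c_{j'}=1-c_j$. Then $\hat\mu$ cancels from
\[
R_j=c_js_j+c_{j'}s_{j'}=\frac{w_j|w_{j'}|}{w_j+|w_{j'}|}(\varepsilon_j-\varepsilon_{j'}).
\]
The $R_j$ are independent and symmetric. As in \eqref{eq:union}, the three lemmas give $P(\hat p\leq\alpha)\leq2r/2^{q_1}$.

(ii) For small $\eta>0$, choose shares so that $\lambda=1/2$ and
\[
(w_k,\sigma_k)=
\begin{cases}
(1-(q_1-1)\eta^2,\ 1),&k=1,\\
(\eta^2,\ 1/\eta),&2\leq k\leq q_1,\\
(-1/q_0,\ \eta),&k>q_1.
\end{cases}
\]
That is, $\xi_k=|w_k|/2$. Fix a realization of $Z_1,\dots,Z_q$ in which no nonempty subset of entries sums to zero. This excludes only a null set. As $\eta\to0$, we have $\hat\mu\to Z_1/2$, and therefore
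\[
s_1\to\frac{Z_1}{2},\qquad\frac{s_k}{\eta}\to Z_k\quad(2\leq k\leq q_1),\qquad s_k\to\frac{Z_1}{2q_0}\quad(k>q_1).
\]

Suppose $Z_1>0$. For all sufficiently small $\eta$, every set that contains cluster 1 or a control cluster has a positive sum of scores. For $J\subseteq\{2,\dots,q_1\}$, the sum $\sum_{k\in J}s_k$ eventually has the sign of $\sum_{k\in J}Z_k$. By Lemma~\ref{l:count}, eventually $\hat p=2^{1-q}K(Z_2,\dots,Z_{q_1})$. If $Z_1<0$, the same argument gives $\hat p=2^{1-q}K(-Z_2,\dots,-Z_{q_1})$. By Lemma~\ref{l:uniform}, either count is uniform on $\{1,\dots,2^{q_1-1}\}$, and it is independent of $Z_1$. Dominated convergence yields
\[
P(\hat p\leq\alpha)\to1\wedge\frac{r}{2^{q_1-1}}=\Psi(\alpha).
\]

(iii) Let $\varepsilon_k=e_k1\{k\leq q_1\}+\eta Z_k$, where the $e_k$ are uniform on $\{-1,1\}$, the $Z_k$ are standard normal, and all are independent. With probability $2^{1-q_1}$, the signs $e_1,\dots,e_{q_1}$ share a value $e$. On this event, $\hat\mu\to\lambda e$ as $\eta\to0$. The treated scores then converge to $w_k(1-\lambda)e$ and the control scores to $|w_k|\lambda e$. All scores eventually have the same sign, so $\hat p=2^{1-q}$. The supremum is therefore at least $2^{1-q_1}=\Psi(2^{1-q})$.
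\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:adjust}]
By Theorem~\ref{t:size}, the test that rejects if $\hat p\leq j2^{1-q}$ has size $1\wedge(j2^{1-q_1})$ for each integer $0\leq j\leq2^{q-1}$. This is at most $\alpha$ if and only if $2^{q_0}j2^{1-q}\leq\alpha$, which proves the first two claims. As $|\delta|\to\infty$, the ratio $s_k/\delta$ converges to $w_k(1-\lambda)>0$ for treated clusters and to $|w_k|\lambda>0$ for control clusters. Hence $\hat p$ eventually equals its minimum $2^{1-q}$. The adjusted test rejects at this value if and only if $2^{1-q_1}\leq\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:student}]
Fix $L>0$. For small $\eta>0$, take $\xi_k=|w_k|/2$ with
\[
w_1=1-(q_1-1)\eta,\qquad w_k=\eta\quad(2\leq k\leq q_1),\qquad w_k=-1/q_0\quad(k>q_1).
\]
Let $\sigma_1=1$, $\sigma_2=L$, and $\sigma_k=\eta^2$ for $k\geq3$. Fix a realization with $Z_1\neq0$ and $y=LZ_2/Z_1\notin\{0,1\}$. This again excludes only a null set. As $\eta\to0$, we have $\hat\mu\to Z_1/2$, $T(X)\to Z_1$, and $V(X)\to0$.

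Say that $g$ \emph{counts} if it contributes to the sum in \eqref{eq:pvalt}. Because $g$ counts if and only if $-g$ does, it is enough to consider $g_1=1$. I distinguish three cases according to the signs of the control clusters.

First, suppose the control signs are not all equal. The control entries of $X^g$ converge to $(1-g_k)Z_1/2$, so $V(X^g)$ has a positive limit. Since $T(X^g)$ stays bounded and $V(X)\to0$, such a $g$ eventually does not count.

In the other two cases the control signs are all equal, and the controls contribute $O(\eta^4)$ to $V(X^g)$. For $2\leq k\leq q_1$, the difference $X_k^g-X_1^g$ converges to $Z_1d_k$, where
\[
d_2=\begin{cases}y-1,&g_2=1,\\-y,&g_2=-1,\end{cases}
\qquad
d_k=\begin{cases}-1,&g_k=1,\\0,&g_k=-1\end{cases}\quad(3\leq k\leq q_1).
\]
The treated mean of $X^g$ is $X_1^g+\eta\sum_{k=2}^{q_1}(X_k^g-X_1^g)$. It follows that
\[
\frac{V(X^g)}{\eta^2Z_1^2}\to Q(g)=\Biggl(\sum_{k=2}^{q_1}d_k\Biggr)^2+\sum_{k=2}^{q_1}d_k^2,
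\]
and $Q(g)>0$ because $d_2\neq0$. This includes the identity $\iota=(1,\dots,1)$, for which $X^\iota=X$.

Second, suppose all control signs are $-1$. By \eqref{eq:scores}, $T(X^g)\to Z_1/2-Z_1/2=0$. Dividing the inequality in \eqref{eq:pvalt} by $\eta^2$ shows that such a $g$ eventually does not count.

Only $2^{q_1-1}$ vectors with $g_1=1$ remain. Hence eventually $\hat p_t\leq2\cdot2^{q_1-1}/2^q=2^{-q_0}$. The second claim of the theorem follows by dominated convergence.

Third, suppose all control signs are $1$. Then $T(X^g)\to Z_1$, so $g$ eventually does not count if $Q(g)>Q(\iota)$. Let $j$ be the number of $k\in\{3,\dots,q_1\}$ with $g_k=1$. Then $Q(g)$ equals
\begin{align*}
Q_+(j)&=(y-1-j)^2+(y-1)^2+j&&\text{if }g_2=1,\\
Q_-(j)&=(y+j)^2+y^2+j&&\text{if }g_2=-1,
\end{align*}
and $Q(\iota)=Q_+(q_1-2)$. Assume $y>q_1-1$. For $0\leq j\leq q_1-3$,
\[
Q_+(j)-Q_+(j+1)=2(y-j-2)>0.
\]
Moreover, $Q_-(j)\geq2y^2>2(y-1)^2=Q_+(0)$ for every $j$. Thus $Q(g)>Q(\iota)$ for every $g\neq\iota$ in this case. Only $\pm\iota$ count for small $\eta$, and so $\hat p_t=2^{1-q}$. By Fatou's lemma,
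\[
\liminf_{\eta\to0}P(\hat p_t\leq2^{1-q})\geq P(LZ_2/Z_1>q_1-1).
\]
As $L\to\infty$, the right-hand side tends to $P(Z_2/Z_1>0)=1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:other}]
For the unstudentized test, take $\xi_1=1-(q-1)\eta$ and $\sigma_1=1$, and let $\xi_k=\sigma_k=\eta$ for $k\geq2$. As $\eta\to0$, we have $\hat\mu\to Z_1$. The treated scores tend to zero and the control scores to $Z_1/q_0$. For $Z_1\neq0$ and every fixed $v$,
\[
\frac{\sum_kv_ks_k}{\sum_ks_k}\to\frac{1}{q_0}\sum_{k>q_1}v_k.
\]
The reverse Fatou lemma gives $\limsup_{\eta\to0}\hat p\leq P(|v_1+\dots+v_{q_0}|\geq q_0)<\alpha$ almost surely. The rejection probability therefore tends to one.

For the studentized test, use the shares and scales from the proof of Theorem~\ref{t:student}. The first case in that proof applies to every $v\in\mathbb{R}^q$ whose control entries are not all equal. Hence $\limsup_{\eta\to0}\hat p_t\leq P(v_1=\dots=v_{q_0})<\alpha$ almost surely.
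\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:asy}]
The upper bound is Theorem~\ref{t:asy}. For the lower bounds, note that the two $p$-values in Example~\ref{ex:cluster} are those of Section~\ref{s:symmetric}, computed from the cluster means and the shares $n_k/n$. They do not change if the cluster means are multiplied by $\sqrt n$. The rescaled means converge in distribution to $(\sigma_1Z_1,\dots,\sigma_qZ_q)$ with standard normal $Z_k$.

As functions of $(X,\xi)$, both \eqref{eq:pval} and \eqref{eq:pvalt} are finite averages of indicators of closed sets. The sets $\{\hat p\leq\alpha\}$ and $\{\hat p_t\leq\alpha\}$ are therefore open. By the portmanteau lemma, the limit inferior of each rejection probability is at least the rejection probability in the limiting normal model. Theorems~\ref{t:size}(ii) and \ref{t:student} complete the proof.
\end{proof}

\begin{thebibliography}{99}

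\bibitem[Cameron, Gelbach, and Miller(2008)]{cgm2008}
Cameron, A.~C., J.~B. Gelbach, and D.~L. Miller (2008).
Bootstrap-based improvements for inference with clustered errors.
\emph{Review of Economics and Statistics} 90:3, 414--427.

\bibitem[Canay, Romano, and Shaikh(2017)]{crs2017}
Canay, I.~A., J.~P. Romano, and A.~M. Shaikh (2017).
Randomization tests under an approximate symmetry assumption.
\emph{Econometrica} 85:3, 1013--1030.

\bibitem[Canay, Santos, and Shaikh(2021)]{css2021}
Canay, I.~A., A. Santos, and A.~M. Shaikh (2021).
The wild bootstrap with a ``small'' number of ``large'' clusters.
\emph{Review of Economics and Statistics} 103:2, 346--363.

\bibitem[Djogbenou, MacKinnon, and Nielsen(2019)]{dmn2019}
Djogbenou, A.~A., J.~G. MacKinnon, and M.~{\O}. Nielsen (2019).
Asymptotic theory and wild bootstrap inference with clustered errors.
\emph{Journal of Econometrics} 212:2, 393--412.

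\bibitem[Hagemann(2019)]{hagemann2019}
Hagemann, A. (2019).
Permutation inference with a finite number of heterogeneous clusters.
\texttt{arXiv:1907.01049}.

\bibitem[Hartigan(1969)]{hartigan1969}
Hartigan, J.~A. (1969).
Using subsample values as typical values.
\emph{Journal of the American Statistical Association} 64, 1303--1317.

\bibitem[Ibragimov and M\"uller(2016)]{im2016}
Ibragimov, R. and U.~K. M\"uller (2016).
Inference with few heterogeneous clusters.
\emph{Review of Economics and Statistics} 98:1, 83--96.

\bibitem[MacKinnon, Nielsen, and Webb(2023)]{mnw2023}
MacKinnon, J.~G., M.~{\O}. Nielsen, and M.~D. Webb (2023).
Cluster-robust inference: A guide to empirical practice.
\emph{Journal of Econometrics} 232:2, 272--299.

\bibitem[MacKinnon and Webb(2017)]{mw2017}
MacKinnon, J.~G. and M.~D. Webb (2017).
Wild bootstrap inference for wildly different cluster sizes.
\emph{Journal of Applied Econometrics} 32:2, 233--254.

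\bibitem[MacKinnon and Webb(2018)]{mw2018}
MacKinnon, J.~G. and M.~D. Webb (2018).
The wild bootstrap for few (treated) clusters.
\emph{Econometrics Journal} 21:2, 114--135.

\bibitem[P\"otscher and Preinerstorfer(2023)]{pp2023}
P\"otscher, B.~M. and D. Preinerstorfer (2023).
How reliable are bootstrap-based heteroskedasticity robust tests?
\emph{Econometric Theory} 39:4, 789--847.

\bibitem[Webb(2023)]{webb2023}
Webb, M.~D. (2023).
Reworking wild bootstrap-based inference for clustered errors.
\emph{Canadian Journal of Economics} 56:3, 839--858.

\bibitem[Zinovev(2026)]{zinovev2026}
Zinovev, R. (2026).
Confidence regions for a mean from sign-flipped residuals.
\texttt{arXiv:2611.40514}.

\end{thebibliography}

\end{document}
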